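\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nHF}{n_{\rm HF}}

\begin{document}

\title{Tunneling exponents and topology of quantum and thermal fluctuations in quasi-2D condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the fluctuations of a quasi-2D Bose-Einstein condensate penetrate regions that the condensate has left. Within the Hartree-Fock-Bogoliubov-Popov theory we prove two pointwise inequalities, valid at any coupling and temperature and for traps of any shape. They bound the quantum depletion, and the deviation of the thermal cloud from its Hartree-Fock form, by the local condensate density. In the Thomas-Fermi limit they give the tunneling exponents of both densities, and in mirror-symmetric traps a dipole mode supplies matching lower bounds. For a toroidal trap with a displaced center, we show that the quantum fluctuations open together with the condensate. The thermal cloud closes the gap more strongly than the condensate if and only if the temperature exceeds a threshold $T_*>0$. Near the breaking point of the ring, $T_*$ is fixed by the curvature of the potential at its saddle.
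\end{abstract}

\maketitle

\section{Introduction}

Ring-shaped Bose-Einstein condensates (BECs) support persistent currents, and are used in atomic circuits and interferometers~\cite{ryu,ramanathan,marti}. A common way to make one is to pierce a harmonic trap with a repulsive Gaussian beam~\cite{ryu}. If the beam is off center, one side of the ring is raised, and the condensate eventually breaks there. Whether the non-condensed atoms still go around the ring is then decided by their density under the barrier.

Roy and Angom~\cite{roy} studied this question by solving the Hartree-Fock-Bogoliubov-Popov (HFB-Popov) equations~\cite{griffin,hutchinson} numerically, for $2\times10^3$ sodium atoms at $T=0$ and $10$~nK. They found that the quantum fluctuations become simply connected along with the condensate, while the thermal cloud stays multiply connected. They attributed the difference to quasiparticles above the barrier, and later examined its effect on the expansion of the cloud~\cite{roy2}. These computations leave open how general the two observations are, and how large the densities in the gap are.

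The usual analytic tool is the local density approximation~\cite{giorgini,baillie}. It has no tunneling, so that the depletion vanishes outside the Thomas-Fermi (TF) region by construction. The Hartree-Fock description of the thermal cloud has been tested numerically~\cite{holzmann}, and has been used to describe thermal atoms at a barrier~\cite{xhani}. Rigorous work gives the spatial decay of the condensate wave function~\cite{rougerie} and exponential bounds on the total number of excitations~\cite{mitrouskas,behrmann}. We know of no result that controls the sum over all Bogoliubov modes under a barrier.

Here we obtain such control. Theorem~\ref{t1} bounds both kinds of fluctuation at every point, with no asymptotic limit. Theorem~\ref{t2} gives their tunneling exponents in the TF limit. Theorem~\ref{t3} proves the finding of Ref.~\cite{roy} on quantum fluctuations in that limit. It also shows that the finding on thermal fluctuations holds only above a crossover temperature, which we compute near the breaking point. The actions that appear are those of single-particle tunneling~\cite{agmon,carmona,simon}. The corresponding special temperature of one particle at a parabolic barrier is known~\cite{ankerhold}, and is twice the crossover temperature of escape rates~\cite{affleck}. What is new is the reduction of the interacting mode sums to these actions, and the resulting criterion for the topology.

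Section~\ref{theory} sets out the equations, the TF limit and the trap geometry. The pointwise bounds are proved in Sec.~\ref{bounds}, and the Kohn mode is treated in Sec.~\ref{kohn}. The exponents follow in Sec.~\ref{exps} and the crossover in Sec.~\ref{cross}. Section~\ref{conc} summarizes the results and their limits.

\section{HFB-Popov theory of a quasi-2D BEC}
\label{theory}

We measure lengths in units of the cloud size $L$ and energies in units of $m\omega_\perp^2L^2$. The oscillator quantum $\hbar\omega_\perp$ then equals $\eps=(a_{\rm osc}/L)^2$. Let $n_c=\phi^2$ be the condensate density, $N_c$ its integral, $\tilde n$ the non-condensate density and $U>0$ the coupling. Put
\[
W=Un_c,\qquad \varphi=\sqrt W,\qquad w=\sup W .
\]
The generalized Gross-Pitaevskii (GP) equation is $h\varphi=0$, where
\begin{equation}
h=-\tfrac{\eps^2}{2}\nabla^2+q,\qquad q=V+2U\tilde n+W-\mu .
\label{gp}
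\end{equation}
With $H=h+W$ and $K=h+2W$, the Bogoliubov-de Gennes (BdG) equations are
\begin{equation}
(H-E_j)u_j=Wv_j,\qquad (H+E_j)v_j=Wu_j .
\label{bdg}
\end{equation}
The modes are real, $\int(u_j^2-v_j^2)=1$, and sums run over $0<E_1\le E_2\le\cdots$. The quantum and thermal parts of $\tilde n$ are
\begin{equation}
n_Q=\sum_j v_j^2,\qquad n_T=\sum_j\frac{u_j^2+v_j^2}{e^{\beta E_j}-1}.
\end{equation}
We shall compare $n_T$ with the Hartree-Fock density
\begin{equation}
\nHF(\br)=\sum_{l\ge1}e^{-l\beta H}(\br,\br).
\end{equation}

Throughout, $V$ is smooth, tends to infinity and grows at most quadratically. The function $\tilde n\ge0$ in Eq.~(\ref{gp}) is bounded and locally H\"older continuous, and $\phi$ is positive and square integrable. Thus $\varphi$ is the ground state of $h\ge0$, and the lowest eigenvalue $\lambda_H$ of $H$ is positive. We never use the relation $\tilde n=n_Q+n_T$. The results therefore apply both to self-consistent solutions and to the Bogoliubov approximation, in which $\tilde n$ is dropped from $q$. The letter $c$ denotes numerical constants, and $C$ denotes constants independent of $\eps$.

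We start with a standard maximum-principle estimate. For the disc $B_\rho$ of radius $\rho$ around $\br$,
\begin{equation}
\begin{split}
W(\br)&\le\max_{B_\rho}(\mu-V)_++4\eps^2/\rho^2,\\
W(\br)&\ge\min_{B_\rho}(\mu-V-2U\tilde n)-3\eps^2/\rho^2 .
\end{split}
\label{tf}
\end{equation}
To see this, write the GP equation as $W=\mu-V-2U\tilde n+\eps^2\nabla^2\varphi/2\varphi$, and let $\eta(\br')=1-|\br'-\br|^2/\rho^2$. At the maximum of $\eta\varphi$ in $B_\rho$ we have $\nabla^2\varphi/\varphi\le\eta\nabla^2\eta^{-1}\le8/(\rho\eta)^2$. Multiplying the GP equation by $\eta^2$ gives the first line. Next let $\zeta>0$ be the lowest Dirichlet eigenfunction of the disc. At the maximum of $\zeta/\varphi$ we have $\nabla^2\varphi/\varphi\ge\nabla^2\zeta/\zeta>-6/\rho^2$ and $\varphi\le\varphi(\br)$. This gives the second line. In particular, $w$ is finite and $W\le16\eps^2/r^2$ at large $r$.

Let $\ell(\br)$ be the largest radius for which $|q|\le\eps^2/\ell^2$ on $B_{4\ell}(\br)$. We define
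\begin{equation}
A=\sup\frac{W}{\ell^2},\qquad \Theta(\br)=\frac{(H^{-1}\varphi)(\br)}{\varphi(\br)} .
\end{equation}
The decay of $W$ and the quadratic bound on $V$ make $A$ finite. Finally, we write $\chi_t=e^{-tH}(\br,\cdot)\ge0$ and $p(t)=\langle\varphi,\chi_t\rangle$. Since $H\varphi=W\varphi\ge0$, the function $p$ is nonincreasing, and
\begin{equation}
p(t)\le\varphi(\br),\qquad \int_0^\infty p\,dt=\varphi(\br)\Theta(\br).
\label{p}
\end{equation}

\subsection{Quasiparticle sums}

Let $0<\cE\le E_1$, $\Gamma=1+w/\cE$ and $Z=\langle\varphi,K^{-1}\varphi\rangle$. For real $F$ in the domain of $K^{1/2}$,
\begin{gather}
\sum_j\langle u_j,F\rangle^2+\sum_j\langle v_j,F\rangle^2\le\Gamma\|F\|^2,
\label{bessel}\\
\begin{split}
\sum_j\langle u_j,F\rangle^2&-\sum_j\langle v_j,F\rangle^2\\
&=\|F\|^2-\langle\varphi,F\rangle\langle K^{-1}\varphi,F\rangle/Z .
\end{split}
\label{complete}
\end{gather}
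The first relation extends to all square-integrable $F$. The second is the completeness relation with its zero-mode term~\cite{lewenstein,castin}.

We derive both from the usual square-root diagonalization (see, e.g., Ref.~\cite{grech}). The functions $f_j=u_j+v_j$ and $g_j=u_j-v_j$ obey $hf_j=E_jg_j$ and $Kg_j=E_jf_j$. Hence
\[
f_j=E_j^{-1/2}K^{1/2}e_j,\qquad g_j=E_j^{1/2}K^{-1/2}e_j,
\]
where the $e_j$ are orthonormal eigenfunctions of $M=K^{1/2}hK^{1/2}$ with eigenvalues $E_j^2$. They form a basis together with the zero mode $K^{-1/2}\varphi$, and this gives Eq.~(\ref{complete}).

Since $h=K-2W$, we have $M\le K^2$ and $(K-w)^2\le M+w^2$. The square root is operator monotone, so $M^{1/2}\le K\le M^{1/2}+2w$. It follows that $\|\sum z_jg_j\|^2\le\sum z_j^2$ and $\|\sum z_jf_j\|^2\le(1+2w/\cE)\sum z_j^2$ for real coefficients $z_j$. The dual inequalities add up to Eq.~(\ref{bessel}). We also note that
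\begin{equation}
Z\ge\frac{\|\varphi\|^4}{\langle\varphi,K\varphi\rangle}\ge\frac{UN_c}{2w}.
\label{Z}
\end{equation}

\subsection{Thomas-Fermi limit and tunneling actions}
\label{tflimit}

By the TF limit we mean $\eps\to0$ at fixed $V$ and $\mu$, under two conditions.

(H1) The set $\Omega=\{V<\mu\}$ is nonempty and connected, and its closure is $\{V\le\mu\}$.

(H2) The gas is dilute, in the sense that $\sup U\tilde n\to0$ in Eq.~(\ref{gp}). This is automatic in the Bogoliubov approximation.

We write $n\doteq e^{-I/\eps}$ if $-\eps\ln n\to I$ uniformly on bounded sets. All $o(1)$ terms are uniform in the same sense, and a quantity bounded by $e^{o(1)/\eps}$ is called subexponential.

With $P=(V-\mu)_+$, define
\begin{gather}
S_t(\br,\br')=\min_{\gamma:\,\br\to\br'}\int_0^t\left[\tfrac12\dot\gamma^2+P(\gamma)\right]ds,\\
d(\br)=\inf_{t>0,\ \br'\in\Omega}S_t(\br,\br'),\\
I_b(\br)=S_b(\br,\br)=2\min_{\br'}S_{b/2}(\br,\br').
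\end{gather}
The last equality follows by retracing the cheaper half of a loop. The function $d$ is the Agmon distance to $\Omega$~\cite{agmon}. These functions are continuous, and $d$ and $I_b$ vanish exactly on $\bar\Omega$. They have three further properties.

(A1) $I_b$ is nondecreasing in $b$, $I_b\le\min(bP,2d)$, and $I_b\to I_\infty\equiv2d$ locally uniformly. The inequalities follow by truncating a path or letting it rest. For the limit, an optimal half loop meets a point with $P\le2d/b$, from which $\Omega$ is reached at a cost that vanishes as $b\to\infty$.

(A2) For any bounded set and $\delta>0$ there is a $t$ such that $S_t(\br,\br')\le d(\br)+d(\br')+\delta$ on that set. Indeed, fix $\br_1\in\Omega$. Slow motion inside the connected set $\Omega$ is arbitrarily cheap, so $S_t(\cdot,\br_1)$ decreases to $d$. The convergence is locally uniform by Dini's theorem, and we join two such paths.

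(A3) Replacing $P$ by $|V-\mu|$ does not change $d$, and does not change $I_b$ outside $\Omega$. The reason is that a path may stop at its first contact with $\bar\Omega$.

We use the following large-deviation theorem~\cite{simon}. For a smooth $P\ge0$ in any dimension, and $h=-\eps^2\nabla^2/2+P$,
\begin{equation}
-\eps\ln e^{-th/\eps}(\br,\br')\to S_t(\br,\br'),
\label{ld}
\end{equation}
locally uniformly in $\br$, $\br'$ and $t>0$. By the Feynman-Kac formula, changing the potential by at most $\delta$ changes the left side by at most $t\delta$. So Eq.~(\ref{ld}) also holds for potentials that converge uniformly to a continuous $P\ge0$.

\begin{lemma}
\label{l1}
In the TF limit, $q\to P$ and $q+W\to|V-\mu|$ uniformly. The quantities $w$ and $\|\varphi\|$ are bounded above and away from zero, and $W\doteq e^{-2d/\eps}$. The quantities $A$, $1/\lambda_H$, $1/E_1$ and $\Theta$ are subexponential.
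\end{lemma}

\begin{proof}
Equation~(\ref{tf}) gives $W\to(\mu-V)_+$ uniformly, and $A\le C/\eps^2$. Since $q\to P$, normalized functions with $\langle F,hF\rangle\to0$ concentrate in every neighborhood of $\bar\Omega$. Applied to $\varphi/\|\varphi\|$, this bounds $\|\varphi\|$.

From $\varphi=e^{-th/\eps}\varphi$ we get
\[
W(\br)\le\|\varphi\|^2e^{-2th/\eps}(\br,\br).
\]
Equation~(\ref{ld}) and (A1) then give the upper bound on $W$. For the lower bound, restrict the integral $e^{-th/\eps}\varphi$ to a closed disc in $\Omega$, and use Eq.~(\ref{ld}) and (A2).

Let $\lambda$ be the first nonzero eigenvalue of $h$ and $F$ its normalized eigenfunction, so that $\lambda=\frac{\eps^2}{2}\int W|\nabla(F/\varphi)|^2$. Suppose $\lambda\le\eps$. Choose a connected finite union of open discs $\cD$ with $\bar\Omega\subset\cD\subset\{d<\delta\}$. On $\cD$ we have $W\ge e^{-3\delta/\eps}$ for small $\eps$, and the Poincar\'e inequality gives
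\[
\min_z\int_\cD(F-z\varphi)^2\le C\eps^{-2}e^{3\delta/\eps}\lambda .
\]
The left side tends to $1$, because $F$ and $\varphi$ are orthogonal and both concentrate in $\cD$. As $\delta$ is arbitrary, $1/\lambda$ is subexponential.

Now write any $F$ as $z\varphi+F_\perp$ with $F_\perp\perp\varphi$. Then $\lambda\|F_\perp\|^2\le\langle F,hF\rangle$ and $|z|\,\|W\|\le\|\varphi F\|+\sqrt w\|F_\perp\|$. Since $\langle F,HF\rangle=\langle F,hF\rangle+\|\varphi F\|^2$, we obtain $\lambda_H\ge\min(1,\lambda)/C$. The min-max principle for $M$ gives $E_1^2\ge\lambda\lambda_H$.

Finally, for $t\ge1$,
\[
p(t)\le\min\left\{\varphi(\br),\ \|\chi_1\|\,\|\varphi\|\,e^{-(t-1)\lambda_H}\right\}.
\]
Here $\|\chi_1\|\le C/\eps$, and $\ln[1/\varphi(\br)]\le C/\eps$ on bounded sets. Integration gives $\Theta\le C/(\eps\lambda_H)$.
\end{proof}

\subsection{Displaced toroidal potential}
\label{trap}

With $\xi=x-\Delta_x$ and $\Delta_x>0$, the potential of Ref.~\cite{roy} is
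\begin{equation}
V=\tfrac12(x^2+y^2)+U_0e^{-(\xi^2+y^2)/2\sigma^2}.
\label{V}
\end{equation}
Its derivatives are $\partial_xV=\Delta_x-\xi G$ and $\partial_yV=-yG$, where
\[
G=(U_0/\sigma^2)e^{-(\xi^2+y^2)/2\sigma^2}-1 .
\]
Critical points therefore lie on the axis $y=0$ and satisfy $\xi G=\Delta_x$. There is exactly one with $\xi<0$, since $\xi G$ is monotone on the part of that half axis where it is positive. For $\xi>0$, $\xi G$ is log-concave where it is positive.

We assume that $U_0>\sigma^2$ and that $\Delta_x$ is below the maximum of $\xi G$ on the positive half axis. There are then two more critical points, a hilltop at $\xi_h$ and a saddle at $\xi_s>\xi_h>0$. We denote their energies by $V_h$ and $V_s$. At both, $\partial_y^2V=-\Delta_x/\xi<0$. So $V$ has only one local minimum, all its sublevel sets are connected, and (H1) holds for every $\mu>\min V$.

Any loop around the hilltop crosses the half axis $\Sigma=\{y=0,\ \xi\ge\xi_h\}$, on which $V\ge V_s$. The TF ring is broken when the barrier $\Lambda=V_s-\mu$ is positive. Two frequencies, in units of $\omega_\perp$, will be needed:
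\begin{equation}
\omega_s=\sqrt{\Delta_x/\xi_s},\qquad \omega_0=\sqrt{U_0/\sigma^2-1}.
\end{equation}
The first is the unstable frequency at the saddle. The second bounds the curvature, since the Hessian of $V$ is at least $-\omega_0^2$ everywhere.

\section{Results and Discussions}

\subsection{Pointwise bounds on the fluctuations}
\label{bounds}

Our first result requires neither the TF limit nor conditions (H1) and (H2).

\begin{theorem}
\label{t1}
Let $0<\cE\le E_1$ and
\[
\kappa=U\left(1+\frac w\cE\right)\left(\frac{A}{\cE^2}+\frac{w}{\eps^2\cE}\right).
\]
At every point and every temperature,
\begin{equation}
n_Q\le c\,\kappa\,n_c ,
\label{main1}
\end{equation}
and
\begin{multline}
\left(\sqrt{n_T}-\sqrt{\nHF}\right)^2\\
\le c\left[\kappa\left(1+\frac1{\beta\cE}\right)(1+\cE\Theta)+\frac{w\Theta^2}{\beta N_c}\right]n_c .
\label{main2}
\end{multline}
\end{theorem}

The physical reason is that $u_j$ and $v_j$ are coupled only through $W$. Any correction to Hartree-Fock theory at $\br$ needs propagation from $\br$ to the condensate, and $\varphi(\br)$ measures the amplitude for this.

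\begin{proof}
We first show that
\begin{equation}
\|W\chi_t\|^2\le a(t)^2\varphi(\br)p(t),\quad a(t)^2=c\left(A+\frac{w}{\eps^2t}\right).
\label{key}
\end{equation}
Fix $\br'$ and put $\rho=\min\{\ell(\br'),\eps\sqrt{t/2}\}$. On $B_\rho(\br')$ we have $\partial_t\chi_t\le\frac{\eps^2}{2}\nabla^2\chi_t+\eps^2\rho^{-2}\chi_t$. The parabolic mean-value inequality~\cite{lieberman} gives
\[
\chi_t(\br')\le c\rho^{-2}\sup_{t/2\le s\le t}\int_{B_\rho(\br')}\chi_s .
\]
By the definition of $\ell$, Harnack's inequality~\cite{gt} gives $\varphi(\br')\le c\min_{B_\rho(\br')}\varphi$. Together with Eq.~(\ref{p}), these yield
\[
\varphi(\br')\chi_t(\br')\le c\rho^{-2}\varphi(\br).
\]
Inserting this for one of the two factors in $\|W\chi_t\|^2=\int W(\varphi\chi_t)^2$ proves Eq.~(\ref{key}).

The second BdG equation can be written as
\[
v_j(\br)=\int_0^\infty e^{-tE_j}\langle u_j,W\chi_t\rangle\,dt .
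\]
Take the $\ell^2$ norm in $j$, and use Minkowski's inequality with Eqs.~(\ref{bessel}), (\ref{key}) and (\ref{p}). The result is
\begin{equation}
n_Q\le\Gamma\alpha^2W,\qquad \alpha=\int_0^\infty e^{-t\cE}a(t)\,dt .
\label{nq}
\end{equation}
Since $U\Gamma\alpha^2\le c\kappa$, this is Eq.~(\ref{main1}).

For the thermal density, set $t_l=l\beta/2$ and
\[
X^2=\sum_{l\ge1}\sum_je^{-2t_lE_j}u_j(\br)^2,\quad
Y^2=\sum_{l\ge1}\sum_j\langle u_j,\chi_{t_l}\rangle^2 .
\]
We pass from $\sqrt{n_T}$ to $X$, then to $Y$, and then to $\sqrt{\nHF}$. Since $(e^{\beta E_j}-1)^{-1}\le1/\beta\cE$,
\begin{equation}
(\sqrt{n_T}-X)^2\le n_Q/\beta\cE .
\label{s1}
\end{equation}

Duhamel's formula for the first BdG equation reads $e^{-tE_j}u_j(\br)=\langle u_j,\chi_t\rangle+R_j(t)$, with
\[
R_j(t)=\int_0^te^{-(t-s)E_j}\langle v_j,W\chi_s\rangle\,ds .
\]
As $a$ decreases, $\int_0^te^{-(t-s)\cE}a(s)\,ds\le\alpha$. Equations~(\ref{bessel}) and (\ref{key}) and the Cauchy-Schwarz inequality therefore give
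\[
\sum_jR_j(t)^2\le\Gamma\alpha\varphi(\br)\int_0^te^{-(t-s)\cE}a(s)p(s)\,ds .
\]
We sum over $t=t_l$, using $\sum_{t_l>s}e^{-(t_l-s)\cE}\le1+2/\beta\cE$. We then split the $s$ integral at $1/\cE$. Because $a(1/\cE)/\cE\le\int_0^{1/\cE}a\le e\alpha$, Eq.~(\ref{p}) gives $\int_0^\infty ap\le e\alpha(1+\cE\Theta)\varphi(\br)$. Thus
\begin{equation}
(X-Y)^2\le e\Gamma\alpha^2\left(1+\frac2{\beta\cE}\right)(1+\cE\Theta)W .
\label{s2}
\end{equation}

Lastly, $\nHF=\sum_l\|\chi_{t_l}\|^2$, so Eq.~(\ref{complete}) expresses $Y^2-\nHF$ through two terms. By Eq.~(\ref{nq}), the first obeys
\[
\sum_j\langle v_j,\chi_t\rangle^2\le\langle\sqrt{n_Q},\chi_t\rangle^2\le\Gamma\alpha^2p(t)^2 .
\]
For the second, $0\le K^{-1}\varphi\le H^{-1}\varphi$ pointwise, so $0\le\langle K^{-1}\varphi,\chi_t\rangle\le\varphi(\br)\Theta$. Using $\sum_lp(t_l)\le2\varphi(\br)\Theta/\beta$ and Eq.~(\ref{Z}), we find
\begin{equation}
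|Y^2-\nHF|\le\frac{2\Gamma\alpha^2\Theta}{\beta}W+\frac{4w\Theta^2}{\beta N_c}n_c .
\label{s3}
\end{equation}
The left side is at least $(Y-\sqrt{\nHF})^2$. Equations~(\ref{s1})--(\ref{s3}) together prove Eq.~(\ref{main2}).
\end{proof}

\subsection{Kohn mode}
\label{kohn}

A lower bound under the barrier is harder, because a mode that changes sign can tunnel with cancellations. Mirror symmetry, which the potential~(\ref{V}) has for every $\Delta_x$, removes this difficulty. The lowest mode that is odd in $y$, the dipole or Kohn mode along $y$, has a fixed sign in each half plane.

\begin{lemma}
\label{l2}
Let $V$, $\tilde n$ and $n_c$ be even in $y$. The lowest odd mode can be chosen with $u>v>0$ for $y>0$. In the TF limit its energy satisfies $E\le C\eps$, and
\begin{equation}
v(\br)\ge y\,e^{-[d(\br)+o(1)]/\eps}\qquad(y\ge0).
\label{vlow}
\end{equation}
\end{lemma}

\begin{proof}
Odd functions are functions on $y>0$ with a Dirichlet condition, and all operators in this proof act on them. In this sector $h>0$, and $M^{-1}=K^{-1/2}h^{-1}K^{-1/2}$ is compact and positivity improving. By the Perron-Frobenius theorem~\cite{rs}, its top eigenfunction is positive. Hence $g>0$, $f=Eh^{-1}g>0$ and $u>0$. It follows that $v=(H+E)^{-1}Wu>0$, that is, $0<g<f$.

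We have $E^2=\min\langle F,hF\rangle/\langle F,K^{-1}F\rangle$ over odd $F$, and $\langle F,K^{-1}F\rangle\ge\|F\|^4/\langle F,KF\rangle$. The trial function $F=y\varphi$ has $\langle F,hF\rangle=\eps^2\|\varphi\|^2/2$, which gives $E\le C\eps$.

Next we need the Dirichlet heat kernel up to the axis. The map $F\mapsto F(x,|\mathbf y|)/|\mathbf y|$, with $\mathbf y\in\mathbb R^3$, identifies $h$ with the $s$-wave sector of a four-dimensional operator with potential $q(x,|\mathbf y|)$. The Dirichlet kernel is therefore $yy'$ times the angular integral of the four-dimensional kernel. The least four-dimensional action over the angles is $S_t(\br,\br')$, because $P$ is even and planar paths can be reflected into $y\ge0$. Equation~(\ref{ld}) gives
\begin{equation}
e^{-th/\eps}(\br,\br')=yy'\,e^{-[S_t(\br,\br')+o(1)]/\eps}.
\label{ldd}
\end{equation}
The same holds for $H$, with $|V-\mu|$ in place of $P$.

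Since $0\le hf=Eg\le Ef$, we have pointwise
\begin{equation}
e^{-th/\eps}f\le f\le e^{tE/\eps}e^{-th/\eps}f .
\label{sand}
\end{equation}
The right inequality, the Cauchy-Schwarz inequality and Eq.~(\ref{ldd}) give $f\le y\,e^{o(1)/\eps}\|f\|$ on bounded sets. Also $\|f\|^2\ge\langle f,g\rangle=1$ and $\langle f,hf\rangle=E\to0$. Thus $f$ concentrates in the upper half $\cD_+$ of any bounded neighborhood of $\bar\Omega$, and
\[
\tfrac14\|f\|^2\le\int_{\cD_+}f^2\le e^{o(1)/\eps}\|f\|\int_{\cD_+}yf .
\]
So $\int_{\cD_+}yf\ge e^{-o(1)/\eps}$. We insert this in the left inequality of Eq.~(\ref{sand}), use (A2), and shrink the neighborhood. The result is $f\ge y\,e^{-[d+o(1)]/\eps}$.

Finally, $u\ge f/2$ implies
\[
v(\br)\ge\frac1{2\eps}\int_0^\infty\! dt\,e^{-tE/\eps}\,\big(e^{-tH/\eps}Wf\big)(\br).
\]
Let $\delta>0$. By (A3), there are $t>0$ and $\br'\in\Omega$, with $y'>0$, such that the action of $H$ from $\br$ to $\br'$ is less than $d(\br)+\delta$. This persists in a neighborhood of $(\br,\br',t)$, and $Wf\ge e^{-o(1)/\eps}$ near $\br'$. Restricting the integrals to this neighborhood and using Eq.~(\ref{ldd}) gives Eq.~(\ref{vlow}) with an extra $\delta$ in the exponent. A finite cover makes the bound uniform on bounded sets, and $\delta$ is arbitrary.
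\end{proof}

\subsection{Quantum and thermal fluctuations under a barrier}
\label{exps}

Let $b=\hbar\omega_\perp/k_{\rm B}T$, so that $\beta=b/\eps$. We write $\bar n(\br)$ for the average of a density over $B_\eps(\br)$, a disc of the size of the healing length.

\begin{theorem}
\label{t2}
Take the TF limit. In (a)--(c) the number $b>0$ is fixed, and the statements on $n_c$ and $n_Q$ hold at $T=0$ as well.

(a) For any trap, $Un_c\doteq e^{-2d/\eps}$ and
\[
n_Q\le e^{-[2d-o(1)]/\eps},\qquad n_T\le e^{-[I_b-o(1)]/\eps}.
\]

(b) On compact subsets of $\{I_b<2d\}$, the ratio $n_T/\nHF$ tends to $1$ exponentially fast, and $n_T\doteq e^{-I_b/\eps}$.

(c) With the mirror symmetry of Lemma~\ref{l2}, throughout the plane,
\begin{equation}
\bar n_Q\doteq e^{-2d/\eps},\qquad \bar n_T\doteq e^{-I_b/\eps}.
\label{rates}
\end{equation}

(d) If instead $\beta$ is fixed, then at each point outside $\bar\Omega$ the density $n_Q$ is exponentially small, while
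\[
\eps^2n_T\to-\frac{1}{2\pi\beta}\ln\left[1-e^{-\beta(V-\mu)}\right].
\]
\end{theorem}

\begin{proof}
Theorem~\ref{t1} with $\cE=\min(1,E_1)$ and Lemma~\ref{l1} give
\begin{equation}
n_Q+\left(\sqrt{n_T}-\sqrt{\nHF}\right)^2\le e^{-[2d-o(1)]/\eps}.
\label{err}
\end{equation}
The spectral theorem gives
\[
e^{-\beta H}(\br,\br)\le\nHF(\br)\le\frac{e^{-\beta H}(\br,\br)}{1-e^{-\beta\lambda_H}},
\]
and the factor $(1-e^{-\beta\lambda_H})^{-1}$ is subexponential. By Eq.~(\ref{ld}) and (A3), the exponent of $\nHF$ is at least $I_b$ everywhere, and equals $I_b$ outside $\Omega$. Since $I_b\le2d$, this proves (a) and (b).

For (c), Lemma~\ref{l2} gives $\beta E\le Cb$. The Kohn mode alone therefore contributes at least $y^2e^{-[2d+o(1)]/\eps}$ to each of $n_Q$ and $n_T$. The average of $y^2$ over any disc of radius $\eps$ is at least $\eps^2/4$. This settles $\bar n_Q$. For $\bar n_T$ we use (b) where $I_b\le2d-\delta$ and the Kohn mode elsewhere, and let $\delta\to0$.

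For (d), Eq.~(\ref{err}) allows us to replace $n_T$ by $\nHF$. By the Feynman-Kac formula, $2\pi\eps^2t\,e^{-tH}(\br,\br)$ is the average of $\exp[-\int_0^t(q+W)]$ over Brownian loops at $\br$ with variance $\eps^2$ per unit time. For fixed $t$ it tends to $e^{-tP(\br)}$. For $t\le1/\eps$, a loop leaves a fixed small disc with probability at most $e^{-1/C\eps}$. The average is then at most $e^{-tP(\br)/2}$ plus an exponentially small term. The terms of $\nHF$ with $l\beta>1/\eps$ add up to at most $e^{-H/\eps}(\br,\br)/(1-e^{-\beta\lambda_H})$, which is exponentially small by Eq.~(\ref{ld}). Dominated convergence gives $\eps^2\nHF\to\sum_le^{-l\beta P}/2\pi l\beta$.
\end{proof}

Thus, in a mirror-symmetric trap, the depletion has exactly the exponent of the condensate. The Kohn mode attains this exponent, and the infinitely many other modes together cannot improve on it. Part (d) justifies the local density formula outside the condensate when $k_{\rm B}T$ is comparable to the barrier.

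Theorem~\ref{t2} does not depend on the treatment of the zero mode. In the number-conserving theory~\cite{castin}, $u_j$ and $v_j$ are projected orthogonally to $\phi$. By Eq.~(\ref{bessel}), this changes $\sqrt{n_Q}$ and $\sqrt{n_T}$ by at most a subexponential multiple of $\varphi$. It leaves the odd modes unchanged.

\subsection{Topology and crossover temperature}
\label{cross}

All the densities are strictly positive, so their topology has meaning only relative to a detection level. For $\nu>0$, call a point visible if $\bar n$ exceeds $e^{-\nu/\eps}$ times its maximum there. We work in a fixed, sufficiently large field of view. A cloud is \emph{closed} at level $\nu$ if, for all small $\eps$, its visible set contains a loop around the hilltop. It is \emph{open} if, for all small $\eps$, there is no such loop. The relevant exponents are
\begin{equation}
J_b=\min_\Sigma I_b,\qquad J_\infty=\min_\Sigma2d .
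\end{equation}

\begin{theorem}
\label{t3}
Take the TF limit of mirror-symmetric solutions in the trap of Sec.~\ref{trap}, at fixed $b$.

(a) The condensate and the quantum fluctuations are both open for $\nu<J_\infty$ and both closed for $\nu>J_\infty$. The thermal cloud is open for $\nu<J_b$ and closed for $\nu>J_b$. For $\Lambda\le0$ both exponents vanish.

(b) For $\Lambda>0$ there is a temperature $0<T_*<\infty$ such that $0<J_b<J_\infty$ for $T>T_*$, and $J_b=J_\infty$ for $T\le T_*$.

(c) For $\Lambda>0$ and $b\le\pi/\omega_0$, the Arrhenius law $J_b=b\Lambda$ is exact. In particular, $k_{\rm B}T_*\le\hbar\omega_\perp\omega_0/\pi$.

(d) As $\mu$ increases to $V_s$,
\begin{equation}
k_{\rm B}T_*\to\frac{\hbar\omega_\perp}{\pi}\sqrt{\frac{\Delta_x}{\xi_s}},\quad
\frac{J_b}{\Lambda}\to\min\left\{b,\frac{\pi}{\omega_s}\right\}.
\label{Tstar}
\end{equation}
The second limit also holds for $b=\infty$.
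\end{theorem}

\begin{proof}
Let $\gamma:[0,b/2]\to\mathbb R^2$ be a half loop realizing $J_b$. It starts on $\Sigma$, its end is free, and its action is $J_b/2$. By reflection we may take $y\ge0$ along it. Resting at the saddle shows that $J_b\le b\Lambda_+$.

(a) By Eq.~(\ref{rates}), for $\nu<J_b$ the visible thermal cloud misses $\Sigma$, so it is open. Now let $\nu>J_b$. Along $\gamma$, $P$ takes its least value $P_1$ at the end, since otherwise stopping earlier would lower the action. From any point of $\gamma$ one can follow the rest of $\gamma$ and then wait. Hence $I_b\le J_b$ along $\gamma$. Moreover $bP_1\le J_b$, so $I_b<\nu$ on the connected set $\{V<\mu+P_1+\delta\}$ for small $\delta$.

The open set $\{I_b<\nu\}$ thus contains a path from $\Sigma$ to the minimum of $V$, which lies on the opposite side of the hilltop. Reflect this path into $y\ge0$ and, if necessary, move it slightly to avoid the hilltop. With its mirror image it forms a loop around the hilltop. For $n_c$ and $n_Q$ the argument is the same, with a nearly optimal path from $\Sigma$ to $\Omega$ in place of $\gamma$.

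(c) Let $\eta(\br)$ be the distance from $\br$ to $\Sigma$. At the nearest point of $\Sigma$, the derivative of $V$ toward $\br$ vanishes, either by symmetry or because that point is the hilltop. The Hessian bound then gives $P\ge\Lambda-\omega_0^2\eta^2/2$. Along $\gamma$ we have $|\dot\eta|\le|\dot\gamma|$ and $\eta=0$ initially. Wirtinger's inequality gives
\[
\int_0^{b/2}\dot\eta^2\,ds\ge\frac{\pi^2}{b^2}\int_0^{b/2}\eta^2\,ds .
\]
So $J_b\ge b\Lambda$ for $b\le\pi/\omega_0$, and equality holds. As $J_b$ is strictly increasing in this range, it cannot equal $J_\infty$ for $b<\pi/\omega_0$.

(b) The function $J_b$ is positive, continuous and nondecreasing. It remains to show that it reaches $J_\infty$ at a finite value $b_*$, which then defines $T_*$. Since $\min V<\mu<V_s$, the gradient of $V$ does not vanish on $\{V=\mu\}$. Hence $d\le CP^{3/2}$ on bounded sets. For $b\ge1$ the paths $\gamma$ stay in one bounded set, because their action is at most $J_\infty/2$ and $P\to\infty$.

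Let $F(s)$ be the action of $\gamma$ after time $s$. By optimality and (A1),
\[
F(s)=\tfrac12I_{b-2s}(\gamma(s))\le d(\gamma(s))\le CP(\gamma(s))^{3/2}.
\]
Therefore $-\dot F\ge P\ge(F/C)^{2/3}$, and $F$ vanishes within a time independent of $b$. For large $b$ the path thus reaches $\bar\Omega$. Its action is then at least $J_\infty/2$, so $J_b=J_\infty$.

(d) Let $b\le2\pi/\omega_s$. As $J_b\le b\Lambda$, the path $\gamma$ has length $O(\sqrt\Lambda)$ and meets a point with $V\le V_s$. The saddle is the unique minimum of $V$ on $\Sigma$. So $\gamma$ lies in an open disc around the saddle that shrinks as $\Lambda\to0$. On this disc $\omega_-^2\le G\le\omega_+^2$, with $\omega_\pm\to\omega_s$, and $P\ge\Lambda-\omega_+^2y^2/2$. The argument of (c) gives $J_b=b\Lambda$ for $b\le\pi/\omega_+$.

Now take $b>\pi/\omega_-$, and suppose that $\gamma$ does not reach $\bar\Omega$. It then obeys $\ddot y=-Gy\le-\omega_-^2y$, with $y(0)=0$ and $\dot y(b/2)=0$. Multiplying by $\sin(\pi s/b)$ and integrating by parts gives
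\[
\left(\omega_-^2-\frac{\pi^2}{b^2}\right)\int_0^{b/2}y\sin\frac{\pi s}{b}\,ds\le0 .
\]
Hence $y\equiv0$. But adding $\delta\sin(\pi s/b)$ to $y$, with $\delta$ small, changes the action by at most $\delta^2b(\pi^2/b^2-\omega_-^2)/8<0$. This contradicts optimality, so $\gamma$ reaches $\bar\Omega$ and $J_b=J_\infty$.

We conclude that $\pi/\omega_+\le b_*\le\pi/\omega_-$ and $\pi\Lambda/\omega_+\le J_\infty\le\pi\Lambda/\omega_-$. These bounds give Eq.~(\ref{Tstar}).
\end{proof}

The pattern seen in Ref.~\cite{roy} is a closed thermal cloud together with an open condensate. By Theorem~\ref{t3}, a range of detection levels with this pattern exists if and only if $T>T_*$. At lower temperatures the thermal cloud opens together with the condensate.

A closed thermal cloud keeps its hole as long as $\nu$ is below the value of $I_b$ at the hilltop. The argument of (c), applied at the hilltop, shows that this value is at least $\min(b,\pi/\omega_0)(V_h-\mu)$. It therefore exceeds $J_b$ in the range of (c), and at all temperatures when $\Lambda$ is small.

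The computations of Ref.~\cite{roy} use $\hbar\omega_\perp/k_{\rm B}=0.96$~nK and $U_0=15\hbar\omega_\perp$. Part (c) then places $T_*$ below their temperature of $10$~nK for any beam width $\sigma\ge0.12\,a_{\rm osc}$, in agreement with what they found. This comparison is only indicative, since their cloud is small and Theorem~\ref{t3} is asymptotic. For a tight trap with a saddle frequency of $1$~kHz, Eq.~(\ref{Tstar}) gives $T_*\approx15$~nK.

\section{Conclusions}
\label{conc}

We have shown that the condensate density controls, at every point, both the quantum depletion and the departure of the thermal cloud from Hartree-Fock theory. In the TF limit of a mirror-symmetric trap, the depletion decays with the Agmon exponent of the condensate. The thermal density decays with the action of a loop of duration $\hbar/k_{\rm B}T$. In a broken ring, the quantum fluctuations therefore open with the condensate. The thermal cloud behaves differently only above $T_*$, which Eq.~(\ref{Tstar}) gives near the breaking point.

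These are results about the HFB-Popov and Bogoliubov equations, and we have not derived them from the many-body problem. We have not proved the existence of self-consistent solutions, and for these the diluteness condition (H2) is an assumption in Theorems~\ref{t2} and \ref{t3}. The threshold $T_*$ is sharp for the exponents, and at finite $\eps$ it marks a crossover. The upper bounds, and the thermal exponent where it differs from that of the condensate, need no symmetry. Whether the remaining lower bounds hold without mirror symmetry is left open.

\end{document}
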